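# Recovering the Lyapunov spectrum of spatiotemporal chaos from the spread of a reservoir ensemble

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatiotemporal chaos is quantified by the Lyapunov spectrum, whose computation normally requires the tangent dynamics and one perturbation per degree of freedom. Recent simulations suggest that the spread of an ensemble of reservoir computers indicates the intensity of chaos in coupled map lattices. In this work, we prove that the spread determines the spectrum itself. We study the ensemble covariance in a window of $w$ sites at lead time $n$, with error bounds that do not depend on the lattice size. For any $w+1$ sufficiently accurate learners, after a random perturbation much smaller than their error bound, this covariance yields the nonnegative part of the spectrum and its sum per site. Comparing two consecutive forecasts yields the whole spectrum. For the logistic lattice this needs only $w+2n+1$ randomly drawn reservoirs and no perturbation. The estimates converge from a single window, on finite rings and on the infinite lattice, under nondegeneracy conditions on the trajectory. No hyperbolicity or weak coupling is assumed. The window error is of order $n/w$, and this order is sharp.

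## 1. Introduction

Spatiotemporal chaos occurs in fluids, reacting media and many other extended systems, and coupled map lattices (CMLs) are its simplest models [1]. Its basic descriptor is the Lyapunov spectrum. The sum of the positive exponents bounds the Kolmogorov–Sinai entropy, and equals it when Pesin's formula holds [2]. In large systems the natural object is the distribution of exponents per site [3].

The standard algorithm for this spectrum needs the Jacobian and as many tangent vectors as there are sites. Subsystem methods lower the cost, but for chaotic CMLs their support is mainly numerical [4]. When the equations are unknown, reservoir computing (RC) offers an alternative. Trained reservoirs can reproduce Lyapunov exponents [5], and local reservoirs can forecast large systems [6].

Lei *et al.* [7] recently formed an ensemble of multiplexing local reservoirs, each of which applies one learned rule at every site. They showed numerically that the ensemble standard deviation locates frozen structures, follows defects and indicates chaotic intensity. Their explanation is a heuristic argument based on the largest exponent and its local versions. Estevez Moya *et al.* [8] found, also numerically, that RC ensembles spread along the unstable manifold at the largest Lyapunov rate. Neither work derives a relation between the spread and the rest of the spectrum.

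The closest theory comes from data assimilation. Grudzien *et al.* [9] related forecast covariances to Lyapunov vectors for finite-dimensional linear models with white model noise. Local ensemble covariances were used as a diagnostic in [10], and local ensemble regression was used to build tangent models in [11]. Three difficulties separate these results from the setting of [7]. The error of a multiplexed learner is one fixed function, reused at all sites and times. The forecast is nonlinear. Finally, $M$ learners span at most $M-1$ directions, while the number of unstable directions grows with the lattice.

In this work, we overcome these difficulties and turn the indicator of [7] into a consistent estimator of the spectrum. Theorem 1 is a deterministic error bound for arbitrary accurate ensembles, in terms of a condition number of their one-step predictions. Theorem 2 controls that number for $w+1$ slightly perturbed learners. Theorem 3 recovers the whole spectrum of the logistic lattice from unperturbed random reservoirs. We know of no earlier proof that the spread of learned models determines a Lyapunov spectrum.

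Section 2 sets up the lattice and its spectrum, and Section 3 defines the ensemble statistics. Section 4 proves the three theorems. Section 5 extracts the dynamical quantities and shows what cannot be improved. Section 6 concludes.

## 2. Coupled Map Lattice

We consider a ring of $L\ge3$ sites, or the infinite chain $L=\infty$, with

$$
x_{k+1}(i)=F(y_k(i)),\qquad y_k(i)=\big(x_k(i-1),x_k(i),x_k(i+1)\big). \tag{1}
$$

We call $y_k(i)$ a *stencil*. The rule $F$ is $C^2$ on $Q=[-2,2]^3$ and maps $[-1,1]^3$ into $[-1,1]$. The main example is the logistic lattice

$$
F(y)=(1-\epsilon)f(y_0)+\tfrac{\epsilon}{2}\,[f(y_{-1})+f(y_1)],\qquad f(x)=1-ax^2, \tag{2}
$$

with $0<a\le2$ and $0\le\epsilon\le1$. Fix $B\ge2$ such that

$$
\sum_{d=-1}^{1}\max_{[-1,1]^3}|\partial_dF|\le B,\qquad |F(y+u)-F(y)-DF(y)u|\le B|u|_\infty^2
$$

for $y\in[-1,1]^3$ and $|u|_\infty\le1$. For (2) one can take $B=4$. The Jacobian $J_k$ then has norm at most $B$ in both $\ell^2$ and $\ell^\infty$. We write $\Phi_{n,k}=J_{n-1}\cdots J_k$, with $\Phi_{k,k}=\mathbb 1$.

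The trajectory $(x_k)_{k\in\mathbb Z}$ has entries in $[-1,1]$. Its law is invariant and ergodic under the joint action of time and space shifts, and $\langle\cdot\rangle$ denotes expectation. On a ring, any ergodic measure takes this form after averaging over translations, so frozen patterns are included. Some results use the following conditions.

- **(N)** Almost surely, stencils at different space-time points are different.
- **(A)** The law of a stencil gives probability zero to the zero set of every nonzero polynomial.

For (2), both hold if the finite-dimensional marginals of $x_0$ have densities. Indeed, for $l>k$ the difference $x_l(i')-x_k(i)$ is a polynomial in $x_k$. It is nonzero because it equals $f^{l-k}(t)-t$ on the constant state $t$. The remaining cases are immediate.

### The spectrum seen through a window

For a matrix $A$, define $\mathcal D(A)=\frac12\log\det(\mathbb 1+AA^T)$.

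**Lemma 1.**

1. $\mathcal D$ is increasing in $AA^T$. If $A$ has $r$ rows and $c\ge1$, then $\mathcal D(cA)\le\mathcal D(A)+r\log c$.
2. As a function of the set of rows retained, $\mathcal D$ is increasing and submodular, hence subadditive. It is additive over mutually orthogonal sets of rows.
3. If $U\ge\mathbb 1$, then $\log\det(\mathbb 1+AUA^T)\le\log\det U+2\mathcal D(A)$. In particular, $\mathcal D(AA')\le\mathcal D(A)+\mathcal D(A')$.
4. $|\mathcal D(A)-\mathcal D(A')|$ is at most half the sum of the Euclidean norms of the rows of $A-A'$.

*Proof.* Part 1 follows from the eigenvalues. In part 2, submodularity is Koteljanskii's inequality for principal minors of positive definite matrices [12]. Monotonicity holds because Schur complements of $\mathbb 1+AA^T$ are at least $\mathbb 1$. For part 3,

$$
\det(\mathbb 1+U^{1/2}A^TAU^{1/2})\le\det(U+U^{1/2}A^TAU^{1/2})=\det U\,\det(\mathbb 1+A^TA),
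$$

and $U=\mathbb 1+A'A'^T$ gives the special case. For part 4, the gradient $(\mathbb 1+AA^T)^{-1}A$ has operator norm at most $1/2$. ∎

Let $I$ be a window of $w\le L$ consecutive sites, and let $\Pi_I$ select its rows. Let $I^+$ be the set of sites within distance $n$ of $I$. Put $\eta=n/w$ if $w<L$ and $\eta=0$ if $w=L$, so that $|I^+|\le(1+2\eta)w$. For a threshold $\theta\in\mathbb R$, define

$$
h=\frac{\mathcal D(e^{-n\theta}\Pi_I\Phi_{n,0})}{nw},\qquad
g=\frac{\mathcal D(e^{-n\theta}G)}{nw},\qquad
G=(\Pi_I\Phi_{n,0},\dots,\Pi_I\Phi_{n,n}). \tag{3}
$$

Only columns belonging to $I^+$ are nonzero, and we discard the others. By Lemma 1, $h\le g$.

Let $H_n(\theta)$ be $\langle h\rangle$ at $w=L$, or its limit as $w\to\infty$ if $L=\infty$. Put $\Gamma=1+(\log B-\theta)^+$. A single row of $e^{-m\theta}\Phi_{k+m,k}$ has $\mathcal D\le m\Gamma$. Below, $C$ denotes constants that depend only on $B$ and $\theta$.

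**Proposition 1.**

(a) $H_n$ exists, and $0\le\langle h\rangle-H_n\le4\Gamma\eta$.

(b) $H(\theta)=\lim_nH_n(\theta)=\inf_nH_n(\theta)$ exists. On a ring with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_L$,

$$
H(\theta)=\frac1L\sum_{l=1}^L(\lambda_l-\theta)^+. \tag{4}
$$

(c) If $\theta\ge0$, $1\le m\le n$ and $\eta\le1$, then $H_n\le\langle g\rangle\le H_m+C(m/n+\eta)$.

(d) If $n\to\infty$ and $\eta\to0$, then $h\to H$ in $L^1$ for every $\theta$, and $g\to H$ in $L^1$ for $\theta\ge0$.

Thus $-H'(\theta)$ is the fraction of exponents above $\theta$, and $H(0)$ is the sum of the positive exponents per site. For $L=\infty$ we take $H$ as the definition of the spectrum. The volume limit is then taken before the time limit, in the spirit of [13].

*Proof.* (a) Put $a_n(w)=nw\langle h\rangle$ and $a_n(0)=0$. Submodularity and translation invariance make $a_n$ concave. Hence $a_n(w)/w$ is nonincreasing, which gives existence and the lower bound.

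For the upper bound, cut $L'\ge w$ consecutive sites into windows of length $w$ and at most one shorter window. There are at most $2L'/w$ pieces. Delete $n$ rows at both ends of each piece, at a cost of at most $2n^2\Gamma$ per piece. The remaining rows of different pieces have disjoint supports. Additivity, and concavity for the short piece, give

$$
a_n(L')\ge (L'/w)\,[a_n(w)-4n^2\Gamma].
$$

Take $L'=L$, or let $L'\to\infty$.

(b) Lemma 1(3) gives $a_{n+m}(w)\le a_m(w)+a_n(\min\{w+2m,L\})$. Hence $nH_n$ is subadditive. On a ring, Oseledets' theorem [2] states that $n^{-1}$ times the logarithms of the singular values of $\Phi_{n,0}$ converge almost surely to the $\lambda_l$. Bounded convergence gives (4).

(c) The lower bound follows from $h\le g$. For the upper bound, choose a residue modulo $m$ and cut $[0,n]$ at the times in that class. This gives $0=t_0<\dots<t_q=n$, with all gaps equal to $m$ except at most two shorter ones.

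Let $I_l$ be the set of sites within distance $n-t_l$ of $I$. Let $A_l$ be the block of $e^{-\theta(t_l-t_{l-1})}\Phi_{t_l,t_{l-1}}$ with rows $I_l$ and columns $I_{l-1}$. It contains all nonzero entries of those rows. Set $U_0=\mathbb 1$ and $U_l=\mathbb 1+A_lU_{l-1}A_l^T$. Then

$$
U_q=\sum_{l=0}^qe^{-2\theta(n-t_l)}\,\Pi_I\Phi_{n,t_l}\Phi_{n,t_l}^T\Pi_I^T,
\qquad \tfrac12\log\det U_q\le\sum_{l=1}^q\mathcal D(A_l),
$$

where the inequality is Lemma 1(3). The terms $l=0$ and $l=q$ show that $nwh\le\frac12\log\det U_q$ for every $\theta$.

For $t_{l-1}<k\le t_l$, write $\Phi_{n,k}=\Phi_{n,t_l}\Phi_{t_l,k}$ and note that $\sum_k\|\Phi_{t_l,k}\|^2\le B^{2m}-1$. For $\theta\ge0$ this yields $\mathbb 1+e^{-2n\theta}GG^T\le B^{2m}U_q$.

Now enlarge each row set $I_l$ to $I^+$ and average over the $m$ residues. The short gaps contribute at most $2|I^+|m\Gamma$. Both $h$ (for all $\theta$) and $g$ (for $\theta\ge0$) are therefore at most

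$$
X+\frac{Cm}{n},\qquad X=\frac1{mnw}\sum_{k=0}^{n-m}\mathcal D\big(e^{-m\theta}\Pi_{I^+}\Phi_{k+m,k}\big). \tag{5}
$$

By (a), $\langle X\rangle\le(1+2\eta)(H_m+4\Gamma\eta)$, which proves (c).

(d) On a ring, $w=L$ eventually. Then $X$ is, up to a factor tending to one, a time average of a translation-invariant function. Hence $X\to H_m$ in $L^1$.

For $L=\infty$, cut $I^+$ into windows of fixed length $v$ and average over the $v$ offsets. This bounds $X$ by $2v\Gamma/w$ plus $(1+2\eta)$ times a space-time average of the quantity $h$ with parameters $(m,v)$. By the mean ergodic theorem for $\mathbb Z^2$, that average converges in $L^1$ to a constant, which is at most $H_m+4\Gamma m/v$.

Letting $v\to\infty$ and then $m\to\infty$ gives $\langle(h-H)^+\rangle\to0$ in both cases. Since $\langle h\rangle\ge H$, it follows that $\langle|h-H|\rangle\to0$. The same argument applies to $g$. ∎

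## 3. Ensemble Reservoir Computing

A multiplexing local reservoir uses the same weights at every site:

$$
\boldsymbol r_k(i)=(1-\alpha)\boldsymbol r_{k-1}(i)+\alpha\tanh\!\big(W_r\boldsymbol r_{k-1}(i)+W_{in}y_k(i)+\boldsymbol b\big). \tag{6}
$$

It predicts $x_{k+1}(i)$ by $W_{out}\boldsymbol r_k(i)$, where $W_{out}$ is fitted by ridge regression with parameter $\beta$.

More generally, we allow learner $j\in\{1,\dots,M\}$ to be any function of the stencil history $\mathbf z=(z_k,z_{k-1},\dots)$ at a site. Write its output as $F(z_k)+\Delta_j(\mathbf z)$. The ensemble is **$(\delta,\gamma)$-accurate** if

$$
|\Delta_j(\mathbf y)|\le\delta,\qquad|\Delta_j(\mathbf z)-\Delta_j(\mathbf y)|\le\gamma\,|\mathbf z-\mathbf y|_\infty \tag{7}
$$

for every $j$, every true history $\mathbf y$, and every $\mathbf z$ within distance one of $\mathbf y$. Memory and a bias common to all learners are allowed.

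Let $\hat x^j_k$ be the closed-loop forecast that uses true data up to time $-1$. Let $\tilde x^j_k$ be the forecast that uses true data up to time $0$. Such lagged forecasts go back to [14]. Let $e^j_k(i)$ be the one-step error in predicting $x_k(i)$ from the true history.

For vectors $z^1,\dots,z^M$ with mean $\bar z$, let $[z]$ be the matrix with columns $(z^j-\bar z)/\sqrt M$. The ensemble covariance in the window is $C_I=\Pi_I[\hat x_n][\hat x_n]^T\Pi_I^T$. Its diagonal is the squared spread field of [7].

Let $E=[e]$, restricted to the $P=(n+1)|I^+|$ points with $0\le k\le n$ and $i\in I^+$. Let $E_0$ consist of its rows with $k=0$. The true values cancel on centering, so both matrices are computed from one-step predictions. We assume $E\ne0$ and define

$$
A^{\rm f}=\frac{\Pi_I[\hat x_n]}{\|E\|},\qquad
A^{\rm r}=\Pi_I[\hat x_n-\tilde x_n]\,E_0^T(E_0E_0^T)^{-1}. \tag{8}
$$

The first is the normalized *forecast spread*. The second is the *revision spread*, regressed on the first-step spread in the manner of [11]. It is defined when $E_0$ has full row rank. Our estimators are

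$$
S^{\rm f}(\theta)=\frac1{2nw}\log\det\!\Big(\mathbb 1+\frac{e^{-2n\theta}C_I}{\|E\|^2}\Big)=\frac{\mathcal D(e^{-n\theta}A^{\rm f})}{nw},
\qquad S^{\rm r}(\theta)=\frac{\mathcal D(e^{-n\theta}A^{\rm r})}{nw}. \tag{9}
$$

Neither uses $F$ or any Jacobian.

### Growth of model errors

**Lemma 2.** Suppose that the ensemble is $(\delta,\gamma)$-accurate and that $\xi:=9\delta B^n+2n\gamma\le1$. Then, for each learner,

$$
\Big|\hat x_n-x_n-\sum_{k=0}^n\Phi_{n,k}e_k\Big|_\infty\le\delta B^n\xi,\qquad
\big|\hat x_n-\tilde x_n-\Phi_{n,0}e_0\big|_\infty\le2\delta B^n\xi .
$$

*Proof.* Put $u_k=\hat x_k-x_k$ and $v_k=\sum_{l=0}^k\Phi_{k,l}e_l$. Then $u_0=v_0$ and $|v_k|_\infty\le2\delta B^k$.

Suppose that $|u_l|_\infty\le3\delta B^l$ for $l<k\le n$. These errors are below one. So (7) and the Taylor bound give $u_{l+1}=J_lu_l+e_{l+1}+R_l$, with $|R_l|_\infty\le9\delta^2B^{2l+1}+3\gamma\delta B^l$. Hence

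$$
|u_k-v_k|_\infty\le\sum_{l<k}B^{k-1-l}|R_l|_\infty\le\delta B^k\xi .
$$

This closes the induction and proves the first bound. The same argument applies to $\tilde x$ with $e_0$ replaced by zero. Subtracting gives the second bound. ∎

## 4. The spread of the ensemble RC in the CML system

The learners must disagree in the directions that affect the window. Let $\kappa\in[1,\infty]$ be the least number such that

$$
|c^TE|\ge\kappa^{-1}\|E\|\,|c|\quad\text{for every }c\text{ in the row space of }G. \tag{10}
$$

If $E$ has full row rank, $\kappa$ is at most its condition number and can be bounded from the predictions alone. We write $\sigma_{\min}$ for the smallest singular value.

**Theorem 1 (arbitrary ensembles).** Consider any trajectory and any $(\delta,\gamma)$-accurate ensemble with $\xi\le1$.

(a) Put $\zeta=\delta B^n\xi/(n\|E\|)$. For all $\theta\ge0$,

$$
g-\frac{\log\kappa}{n}-\zeta\;\le\;S^{\rm f}\;\le\;g+\zeta .
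$$

(b) If $E_0$ has full row rank, each row of $A^{\rm r}-\Pi_I\Phi_{n,0}$ has norm at most $2\delta B^n\xi/\sigma_{\min}(E_0)$. Hence, for all real $\theta$,

$$
|S^{\rm r}-h|\le\frac{e^{-n\theta}\,\delta B^n\xi}{n\,\sigma_{\min}(E_0)} .
$$

*Proof.* A row of $[z]$ has norm at most $\max_j|z^j|_\infty$. By Lemma 2, the rows of $\Pi_I[\hat x_n]-GE$ therefore have norm at most $\delta B^n\xi$. By Lemma 1(4), replacing $A^{\rm f}$ by $GE/\|E\|$ changes $S^{\rm f}$ by at most $\zeta$. Condition (10) gives

$$
\kappa^{-2}GG^T\le GEE^TG^T/\|E\|^2\le GG^T,
$$

and Lemma 1(1) proves (a).

Similarly, the rows of $\Pi_I[\hat x_n-\tilde x_n]-\Pi_I\Phi_{n,0}E_0$ have norm at most $2\delta B^n\xi$. Multiply by $E_0^T(E_0E_0^T)^{-1}$, whose norm is $1/\sigma_{\min}(E_0)$. Lemma 1(4) then proves (b). ∎

### Slightly perturbed learners

Part (a) needs only $\log\kappa=o(n)$. We obtain this by giving each learner a few extra neurons with a small untrained readout. The construction resembles randomized prior functions [15], and the estimate follows the smoothed analysis of condition numbers [16]. The perturbation is fixed in time and shared by all sites, so the learners remain deterministic and multiplexed.

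**Theorem 2 (forecast spread).** Assume (N). Fix $n$, $w$ and $p,\tau\in(0,1)$, and let $M=w+1$. There are finite sums of tanh neurons $\psi_1,\dots,\psi_K$ and a number $\delta_*>0$ with the following property.

Take any $(\delta_0,\gamma_0)$-accurate ensemble with $0<\delta_0\le\delta_*$ and $\gamma_0\le\delta_*$. Add $\tau\delta_0\varphi_j(z_k)$ to the output of learner $j$, where $\varphi_j=\sum_lZ_{jl}\psi_l$ and the $Z_{jl}$ are independent standard Gaussians. Then, with probability at least $1-4p$,

$$
\sup_{\theta\ge0}|S^{\rm f}-g|\le\frac1n\log\frac{33P^3}{\tau p^{3/2}} . \tag{11}
$$

The added term has standard deviation at most $2\tau\delta_0$ at each stencil.

*Proof.* By (N), choose $\rho>0$ such that the $P$ stencils entering $E$ are $\rho$-separated with probability at least $1-p$.

Take a continuous partition of unity $(\chi_l)$ on $[-1,1]^3$ whose supports have diameter below $\rho$. The kernel $\sum_l\sqrt{\chi_l(y)\chi_l(y')}$ equals one on the diagonal and zero for separated points. Sums of tanh neurons are uniformly dense in the continuous functions on the cube [17]. Choose $\psi_l$ so close to $\sqrt{\chi_l}$ that the kernel changes by at most $1/(2P)$. On separated stencils, the vector of values of $\varphi_j$ is then Gaussian with covariance between $\frac12\mathbb 1$ and $\frac32\mathbb 1$. We condition on such a trajectory and on the unperturbed learners.

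We first bound $\|E\|$. We have $\|E\|^2\le M^{-1}\sum_j|e^j|^2$. Markov's inequality for the Gaussian part gives, with probability at least $1-p$,

$$
\|E\|\le\delta_0\sqrt P+\tau\delta_0\sqrt{3P/(2p)}\le3\delta_0\sqrt{P/p}. \tag{12}
$$

Next we bound $E$ from below on the row space of $G$. The last block of $G$ is $\Pi_I$, so $G$ has rank $w$. Let the rows of $V$ be an orthonormal basis of its row space. Let $Y$ be the $w\times w$ matrix with columns $V(e^j-e^M)$, $1\le j\le w$.

Given $\varphi_M$, these columns are independent Gaussians with covariance at least $\frac12\tau^2\delta_0^2\mathbb 1$. Project one column on a unit vector orthogonal to the others. Its distance from their span is then below $t\tau\delta_0$ with probability at most $2t$. Take $t=p/(2w)$. The rows of $Y^{-1}$ have norms equal to the reciprocals of these distances. Thus, with probability at least $1-p$,

$$
\sigma_{\min}(Y)\ge p\tau\delta_0/(2w^{3/2}).
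$$

Now $Y=\sqrt M\,VEW$, where the columns of $W$ are the differences between the $j$th and $M$th coordinate vectors. Since $\|W\|=\sqrt M$ and $M\le2w$,

$$
\sigma_{\min}(VE)\ge\sigma_{\min}(Y)/M\ge p\tau\delta_0/(4w^{5/2}). \tag{13}
$$

Equations (12) and (13) give $\kappa\le12P^3/(\tau p^{3/2})$.

Finally, choose $\Lambda$ such that, with probability at least $1-p$, every $\varphi_j$ has supremum and Lipschitz constant at most $\Lambda$ on $Q$. The perturbed ensemble is then $((1+\Lambda)\delta_0,\gamma_0+\Lambda\delta_0)$-accurate. By (13), $\delta/\|E\|$ is bounded independently of $\delta_0$. So $\xi\le1$ and $\zeta\le1/n$ once $\delta_*$ is small. Theorem 1(a) gives (11), since $12e<33$. ∎

Neither $M$ nor the bound (11) depends on $L$. The law of the trajectory affects $\psi_l$ and $\delta_*$ only through $\rho$.

### Unperturbed reservoirs for the logistic lattice

We now show that training produces accurate learners, and that their own disagreement suffices for the revision spread. We use the known fact that neurons with weak input approximate polynomials [18]. The main step is to prove that the remaining errors have full rank.

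Put $P_0=|I^+|$. Choose $D\ge\max\{2,P_0-1\}$ and $N=\binom{D+3}{3}$. Draw $M=P_0+1$ reservoirs (6) with $N$ neurons each, independently of one another and of the forecast trajectory. Neuron $l$ has input weights $s\boldsymbol v_l$ and bias $b_l$, where the pairs $(\boldsymbol v_l,b_l)$ are independent with a density on $\mathbb R^4$. Each reservoir is trained on its own $N$ independent, noise-free samples of the stationary process.

**Theorem 3 (revision spread).** Consider the logistic lattice under (N) and (A). Let $(\alpha,W_r,\beta)\to(1,0,0)$, and then let $s\to0$. Almost surely, the ensemble is $(\delta,\gamma)$-accurate with $\delta,\gamma\to0$, the matrix $E_0$ eventually has full row rank, and

$$
A^{\rm r}\to\Pi_I\Phi_{n,0}.
$$

In particular, $S^{\rm r}(\theta)\to h(\theta)$ for every real $\theta$.

*Proof.* We first treat $\alpha=1$, $W_r=0$ and $\beta=0$. Let $\mathcal P_D$ be the $N$-dimensional space of polynomials of degree at most $D$ in three variables. A set of $N$ points is *unisolvent* if interpolation by $\mathcal P_D$ on it is unique.

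*Step 1: the span of the neurons.* The coefficient of $y^\mu$ in $\tanh(\boldsymbol v\cdot y+b)$ is $\tanh^{(|\mu|)}(b)\,\boldsymbol v^\mu/\mu!$. These are linearly independent analytic functions of $(\boldsymbol v,b)$. A random Taylor polynomial of given degree therefore avoids any fixed proper subspace almost surely.

Let $T_l$ be the Taylor polynomial of degree $D+1$ of neuron $l$ at $s=1$. Write $F=1+F_2$, where $F_2\ne0$ is a quadratic form. Almost surely, the truncations of $T_1,\dots,T_N$ to degree $D$ form a basis of $\mathcal P_D$, and $F_2$ is not in the span of the $T_l$.

For $|\mu|\le D$, some combination of the $T_l$ equals $y^\mu+\pi_\mu$, with $\pi_\mu$ homogeneous of degree $D+1$. The same combination of neurons, multiplied by $s^{-|\mu|}$, is

$$
y^\mu+s^{D+1-|\mu|}\big(\pi_\mu+O(s)\big)\quad\text{in }C^1(Q). \tag{14}
$$

So the span of the neurons contains a function $\tilde F=F+s^{D-1}(\pi+O(s))$, with $\pi$ homogeneous of degree $D+1$. Moreover $\pi\neq0$, since otherwise $F_2$ would lie in the span of the $T_l$.

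*Step 2: the trained error.* By (A), the training stencils are almost surely unisolvent. Let $\mathcal I$ denote polynomial interpolation on them. By (14), interpolation $\mathcal I_s$ by the neurons exists for small $s$, and $\mathcal I_s=\mathcal I+O(s)$. The trained learner is

$$
\mathcal I_sF=\tilde F-\mathcal I_s(\tilde F-F)=F+s^{D-1}\big(q+O(s)\big),\qquad q=\pi-\mathcal I\pi . \tag{15}
$$

Thus $\delta,\gamma=O(s^{D-1})$.

*Step 3: full rank.* Let $z_1,\dots,z_{P_0}$ be the stencils entering $E_0$, which are distinct by (N). Fix the weights and a vector $c\neq0$, say with $c_1\ne0$. The quantity $\ell=\sum_ic_iq(z_i)$ is a rational function of the training stencils. We show that it is not constant.

Since $D\ge P_0-1$, polynomials in $\mathcal P_D$ can take arbitrary values at the $z_i$. Hence these points extend to a unisolvent set. For that training set $\ell=0$. Let $q_*\ne0$ be its residual, and let $p_1\in\mathcal P_D$ equal one at $z_1$ and zero at its other points. Replace $z_1$ by a point $z'$ with $q_*(z')p_1(z')\ne0$. The new set is unisolvent, and its residual is

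$$
q_*-\frac{q_*(z')}{p_1(z')}\,p_1 .
$$

This vanishes at $z_2,\dots,z_{P_0}$ but not at $z_1$, so now $\ell\ne0$.

By (A) and Fubini's theorem, a nonconstant rational function of the training stencils has no atoms. Hence $(q(z_i))_i$ almost surely avoids any fixed affine hyperplane. The $P_0+1$ independent learners thus give affinely independent vectors. By (15), $s^{1-D}E_0$ converges to a matrix of full row rank. So $\delta/\sigma_{\min}(E_0)$ stays bounded while $\xi\to0$, and Theorem 1(b) applies.

*Step 4: memory and regularization.* Fix a small $s$ and put $\phi(y)=\tanh(W_{in}y+\boldsymbol b)$. Write (6) as $\boldsymbol r_k=\phi(y_k)+\Theta(\boldsymbol r_{k-1},y_k)$. As $(\alpha,W_r)\to(1,0)$, the $C^1$ norm $\nu$ of $\Theta$ on $[-1,1]^N\times Q$ tends to zero. The recursion is then a contraction, and its state has Lipschitz constant at most $(\operatorname{Lip}\phi+\nu)/(1-\nu)$ in the history. Hence $\boldsymbol r_k-\phi(y_k)$ tends to zero uniformly, together with its Lipschitz constant.

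The ridge solution is continuous at an invertible design matrix and $\beta=0$. Therefore $\delta$, $\gamma$ and $E_0$ converge to their values in Steps 2 and 3. ∎

Steps 1, 2 and 4 hold for every $D\ge2$. Under (A), reservoirs with ten neurons therefore already provide the accurate learners required in Theorem 2.

## 5. Dynamical Analysis of CML from the Ensemble Spread

Let $\hat\lambda_1\ge\dots\ge\hat\lambda_w$ be $n^{-1}$ times the logarithms of the singular values of $A^{\rm f}$ or $A^{\rm r}$. They are the growth rates of the principal axes of the ensemble.

**Corollary (the spread determines the spectrum).** Let $w=\min\{L,n^2\}$ and $n\to\infty$.

(a) Use the ensembles of Theorem 2 with $p=1/n$ and $\log(1/\tau)=o(n)$. Then $S^{\rm f}(\theta)\to H(\theta)$ in probability for every $\theta\ge0$.

(b) Use the ensembles of Theorem 3, with hyperparameters close enough to the limit for each $n$. Then $S^{\rm r}(\theta)\to H(\theta)$ in probability for every real $\theta$.

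In both cases,

$$
\frac1w\,\#\{l:\hat\lambda_l>\theta\}\to-H'(\theta) \tag{16}
$$

in probability wherever $H$ is differentiable, with $\theta>0$ in case (a). On a ring, $\hat\lambda_l^+\to\lambda_l^+$ in case (a) and $\hat\lambda_l\to\lambda_l$ in case (b).

*Proof.* In (a), the right side of (11) tends to zero. In (b), choose the hyperparameters so that $\|A^{\rm r}-\Pi_I\Phi_{n,0}\|\le e^{-n^2}$ with probability at least $1-1/n$, and use Lemma 1(4). Proposition 1(d) gives both limits.

Each estimator is within $(\log2)/(2n)$ of the convex function $w^{-1}\sum_l(\hat\lambda_l-\theta)^+$. Bounding its slope by left and right difference quotients gives (16). On a ring, (16) for all $\theta$ outside a finite set gives convergence of the ordered rates. ∎

In fully developed turbulence, $S^{\rm f}(0)$ thus gives a precise meaning to chaotic intensity: it measures the sum of the positive exponents per site. The finite-time guarantee is uniform in the lattice size. Take $L>n^2$, $w=n^2$ and $p=\tau=1/n$. With probability at least $1-4/n$, the statistic of $n^2+1$ learners is within $O(\log n/n)$ of $g$. The mean of $g$ lies between $H_n$ and $H_m+Cm/n$ for every $m\le n$.

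For frozen patterns, Theorem 1 applies to each window separately. Suppose that a window is ordered, in the sense that $\|\Pi_I\Phi_{n,k}\|\le K_0$ for all $k\le n$. Then, whatever the value of $\kappa$,

$$
S^{\rm f}(0)\le\frac{\log\big(1+(n+1)K_0^2\big)}{2n}+\zeta .
$$

In any window, $S^{\rm f}(0)\ge h(0)-n^{-1}\log\kappa-\zeta$. Sliding the window therefore separates ordered domains from expanding ones whenever $n^{-1}\log\kappa$ and $\zeta$ are small.

### Limits of the method

Accuracy alone is not enough. Since $\|G\|^2\le\frac43B^{2n}$, the proof of Theorem 1 gives

$$
S^{\rm f}(0)\le(1+\log B)\,\frac{\operatorname{rank}E}{w}+\zeta . \tag{17}
$$

Learners that differ only in the parameter $a$ have $\operatorname{rank}E\le1$, and so miss the entropy in large windows. Also $\operatorname{rank}E\le M-1$. When $H(0)>0$ and $\zeta\to0$, the ensemble size $w+1$ in Theorem 2 is therefore optimal up to a constant factor.

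Condition (N) cannot simply be dropped. At a homogeneous fixed point, multiplexed learners give $\operatorname{rank}E\le1$, however many directions are unstable. The forecast spread also cannot replace the revision spread for negative exponents. Since $GG^T\ge\mathbb 1$, all singular values of $GE/\|E\|$ are at least $1/\kappa$.

Finally, the window must be much wider than the lead time.

**Proposition 2.** Take (2) with $a=2$, $\epsilon=0.2$ and $L=\infty$, at the fixed point $x\equiv\frac12$, and let $\theta=0$. Then $H(0)<\log2$, but $h\to\log2$ if $n\to\infty$ with $w=o(n)$. Moreover, there is $c>0$ such that $h-H_n\ge cn/w$ for all large $n$ and all $w\ge n$.

*Proof.* Put $\lambda(t)=\log(1.6+0.4\cos t)$, which is positive and has maximum $\log2$. The matrix $\Pi_I\Phi_{n,0}\Phi_{n,0}^T\Pi_I^T$ is the Toeplitz matrix with symbol $e^{2n\lambda(t)}$. By Szegő's limit theorem [19], $2nH_n$ is the mean of $\log(1+e^{2n\lambda})$ over the circle. So $H(0)$ is the mean of $\lambda$, which is below $\log2$.

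The Turán–Nazarov inequality [20] states that a trigonometric polynomial $u$ with $w$ terms satisfies $\max|u|\le(C_0/|\mathcal S|)^{w-1}\sup_{\mathcal S}|u|$. Here $\mathcal S$ is any set of positive measure and $C_0$ is absolute. Fix an arc $\mathcal A$, and let $\mathcal S$ be the part of it where $|u|^2$ is at most twice its mean on $\mathcal A$. Then $|\mathcal S|\ge|\mathcal A|/2$, and so $\int_{\mathcal A}|u|^2\ge e^{-2c_{\mathcal A}w}\int|u|^2$ for a constant $c_{\mathcal A}$. This bounds every Toeplitz eigenvalue from below, and gives

$$
\min_{\mathcal A}\lambda-c_{\mathcal A}\frac wn\;\le\; h\;\le\;\log2+\frac{\log2}{2n}.
$$

Shrinking the arc around $t=0$ proves the limit for $w=o(n)$.

Next fix an arc with $\min_{\mathcal A}\lambda>H(0)$. For a small $c_1\in(0,1)$ and all large $n$, the difference $h-H_n$ is bounded below by a positive constant at $w=\lfloor c_1n\rfloor$. By concavity of $a_n$, the product $w(h-H_n)$ is nondecreasing in $w$. This proves the last claim. ∎

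The rate in Proposition 1(a) is thus sharp. In this example a single site, which is what the pointwise standard deviation observes, reveals only the largest exponent. The rest of the spectrum is carried by the correlations between sites.

## 6. Summary

We have proved that the disagreement of multiplexed learners determines the Lyapunov spectrum of a coupled map lattice. After a small perturbation of the learners, the forecast covariance in one window gives the nonnegative exponents and their sum per site. The spread of forecast revisions gives the whole spectrum, and for the logistic lattice unperturbed random reservoirs suffice. The ensemble sizes and finite-time error bounds are independent of the lattice size.

The results have definite limits. The required accuracy is at least exponential in the lead time, and Theorem 3 concerns noise-free data with weak input and weak memory. We give no rate for $H_n\to H$. On a finite ring, a window smaller than the ring is therefore guaranteed to give only the finite-time spectrum. Conditions (N) and (A) have not been verified at the particular parameters simulated in [7], and no simulations are reported here. Defect diffusion involves errors of order one and lies outside our analysis. Treating it, and bounding $\kappa$ for unperturbed reservoirs at ordinary hyperparameters, are natural next steps.
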